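\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}

\title{A Martingale Approach to the Variance and Limit Law\\ of Random Suffix Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

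\begin{document}
\maketitle

\begin{abstract}
Given a text with independent letters, let $N_w$ count how many of its first $n$ suffixes begin with the word $w$. The size of the suffix tree is
$$ S_n=\sum_w \one_{\{N_w\ge 2\}} \ . $$
Its mean was found by Jacquet and Szpankowski in 1994. To our knowledge, its variance and limit law have remained open, as have those of the path length and of the number of distinct subwords.

We prove that all three are asymptotically normal for every memoryless source, and we compute their variances up to $O(n^{1-\delta})$. The proof adapts the double Doob decomposition that Chhaibi, Gamboa and Pellegrini use for rank estimators. Although suffix trees and tries of independent strings have almost the same means, their variances differ. For a biased source, the path length and the number of subwords have variance of order $n\log^2n$. The ratio $\Var(S_n)/n$ converges to an explicit constant for Lebesgue-almost every source, yet it tends to infinity for a Baire-generic source.
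\end{abstract}

\medskip
\hrule
\tableofcontents
\bigskip
\hrule

\section{Introduction}

{\bf Historical context.}
The suffix tree, which goes back to Weiner \cite{Wei}, records the repetitions in a text. It is a basic tool in pattern matching, data compression and the analysis of biological sequences \cite{JS15}. In the standard probabilistic model \cite{JS94}, the text $\xi_1\xi_2\cdots$ has i.i.d.\ letters. Its suffixes $X_i=\xi_i\xi_{i+1}\cdots$, $1\le i\le n$, are stored in a digital tree, each being cut as soon as it differs from all the others. If $N_w$ is the number of these suffixes that begin with $w$, the internal nodes are the words with $N_w\ge2$. The \emph{size} (root excluded) and the \emph{external path length} are therefore
\begin{equation}\label{eq:SP}
S_n:=\sum_{w\neq\emptyset}\one_{\{N_w\ge2\}} \ ,\qquad
P_n:=n+\sum_{w\ne\emptyset}N_w\one_{\{N_w\ge2\}} \ .
\end{equation}
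A third classical quantity is the \emph{subword complexity} $C_n$, the number of distinct nonempty words that occur as blocks of consecutive letters in $\xi_1\cdots\xi_n$.

If the $X_i$ are replaced by independent strings, the tree is called a trie, and its fluctuations are well understood. The size and the path length of a trie are asymptotically normal. The size always has variance of order $n$, and for a biased source the path length has variance of order $n\log n$. See Jacquet and R\'egnier \cite{JR}, and \cite{FHZ,Jan22} for general treatments. These results rest on the independence of subtrees after Poissonization. Suffix trees have no such property, since their strings are shifts of one another.

\medskip

{\bf Literature review of state of the art.}
Blumer, Ehrenfeucht and Haussler \cite{BEH} studied average sizes for uniform letters. Jacquet and Szpankowski \cite{JS94} showed that the typical depth and the mean size behave as in a trie, and Fayolle \cite{Fay} compared mean sizes and mean path lengths. The mean of $C_n$ is due to Janson, Lonardi and Szpankowski \cite{JLS}; see also \cite{GW07}.

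The second-order results that we know for such counts concern words of a single length. Gaither and Ward \cite{GW16} analyze the variance of one level of a biased binary suffix tree, a problem which they describe as longstanding. Ahmadi and Ward \cite{AW} study the first two factorial moments of the number of subwords of a given length, and Rukhin \cite{Ruk} treats the counts used in tests of randomness. We know of no asymptotic formula for the variance of $S_n$, $P_n$ or $C_n$, and of no limit law, even for a fair coin.

\medskip

{\bf Our contribution.}
We obtain the variance and the central limit theorem for these three quantities, for every finite alphabet and all letter probabilities.

The method comes from another subject. Chhaibi, Gamboa and Pellegrini \cite{CGP} study sums over adjacent order statistics, such as Chatterjee's rank correlation. They re-index the noise so that the sum becomes adapted, apply the Doob decomposition twice, and read the variance from the bracket of the resulting martingale. Subword complexity is, up to a small error, also a sum over adjacent order statistics (Eq.~\eqref{eq:lcp}), which suggests following the same plan. Two new difficulties arise: the memory of the sum has length $\log n$ instead of one, and the same letters determine both the order and the noise.

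Other ingredients are classical. Our second decomposition is of the type introduced by Gordin \cite{Gor}. The use of renewal theory follows Janson's work on tries \cite{Jan12,Jan22}. Flajolet, Roux and Vall\'ee \cite{FRV} showed that Diophantine properties of the source govern the error terms in the means of trie parameters. We find that for suffix trees they govern the order of magnitude of the variance.

\medskip

{\bf Organization of the paper.}
Section \ref{sec:main} contains the three main theorems, the first of which comes with a sketch of proof. Section \ref{sec:dec} builds the martingale. Sections \ref{sec:general}, \ref{sec:size} and \ref{sec:complexity} prove the theorems in turn. The results that we quote are stated in Appendix \ref{app}.

\section{Main results}\label{sec:main}

\subsection{Definitions and prerequisites}

\paragraph{The source.}
Let $\Ac$ be a finite alphabet with at least two letters, and let $(\xi_j)_{j\in\Z}$ be i.i.d.\ with $\P(\xi_j=a)=p_a>0$. Write $p_-$ and $p_+$ for the smallest and largest $p_a$. The set of finite words is $\Ac^*$ and that of nonempty words is $\Ac^+$. The product of the probabilities of the letters of $w$ is $p_w$. Put
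$$
\zeta_a:=-\log p_a \ ,\quad h:=\sum_ap_a\zeta_a \ ,\quad
\varsigma^2:=\sum_ap_a(\zeta_a-h)^2 \ ,\quad \chi(\omega):=\sum_ap_ae^{i\omega\zeta_a} \ .
$$
Thus $h$ is the entropy, and $\varsigma=0$ exactly when the source is uniform. The source is \emph{arithmetic} if all the $\zeta_a$ lie in $d\Z$ for some $d>0$. The largest such $d$ is its \emph{span}.

Let $(\tau_k)_{k\ge0}$ be the random walk started at $0$ that takes the step $\zeta_a$ with probability $p_a$. We use the renewal operator and its centered differences,
\begin{align}
\Uc g(\ell)&:=\E\sum_{k\ge0}g(\ell-\tau_k)=\sum_{w\in\Ac^*}p_w\,g(\ell+\log p_w) \ ,\label{eq:U}\\
\Dc_ag(\ell)&:=\Uc g(\ell-\zeta_a)-\sum_bp_b\,\Uc g(\ell-\zeta_b) \ .\nonumber
\end{align}

\paragraph{Additive functionals.}
A \emph{toll} is a function $\varphi:\N\to\R$, not identically zero, such that $\varphi(0)=\varphi(1)=0$ and $\varphi(x)=\kappa x+\kappa'$ for $x\ge x_0$, for some constants $\kappa,\kappa',x_0$. We study
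$$ \Phi_n:=\sum_{w\in\Ac^+}\varphi(N_w) \ . $$
The mean of the same functional for a trie is $\mu_n:=\sum_{w\in\Ac^+}\E\varphi(\Bin(n,p_w))$.

Both $S_n$ and $P_n-n$ have this form. For a third example, let $\sigma$ sort $X_1,\dots,X_n$ lexicographically, and let $\operatorname{lcp}$ denote the length of the longest common prefix. The suffixes beginning with $w$ are consecutive in this order, so
\begin{equation}\label{eq:lcp}
L_n:=\sum_{i=1}^{n-1}\operatorname{lcp}\big(X_{\sigma(i)},X_{\sigma(i+1)}\big)=\sum_{w\in\Ac^+}(N_w-1)^+ \ .
\end{equation}
We show in Section \ref{sec:complexity} that $C_n=\binom{n+1}{2}-L_n+O(\log^2n)$ in $L^2$.

Positive constants $c,C,\delta$ depend only on the source and the toll, and may change from line to line. The notation $\tO$ hides a power of $\log n$. Throughout, $n$ is large.

\subsection{General additive functionals}

The variance is the sum of two terms, both built from $f(x):=\E\varphi(\Poi(x))$. The first involves only $f'$. Set
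\begin{equation}\label{eq:V0}
\alpha(\ell):=f'(e^\ell) \ ,\qquad \beta_a:=\Dc_a\alpha \ ,\qquad
V_0(\ell):=\sum_ap_a\,\E\Big[\Big(\sum_{k\ge0}\beta_a(\ell-\tau_k)\Big)^2\Big] \ .
\end{equation}
The second involves the higher derivatives, through
$$ \Psi(x,y,z):=\sum_{r\ge2}\frac{z^r}{r!}f^{(r)}(x)f^{(r)}(y) \ ,\qquad 0\le z\le\min(x,y) \ . $$
Two overlapping blocks of a text can be written $uw_0v$ and $u'w_0v'$, where $w_0$ is their common part. Accordingly, let $\Hc$ be the set of quadruples $(u,v,u',v')$ of words in which at least one of $u,u'$ is empty and at least one of $v,v'$ is empty. For such a quadruple write $A=p_up_v$ and $B=p_{u'}p_{v'}$. Set
\begin{equation}\label{eq:V1}
\rho(\ell):=e^{-\ell}\sum_{\Hc}\Psi\big(e^\ell A,\,e^\ell B,\,e^\ell AB\big) \ ,\qquad V_1:=\Uc\rho \ .
\end{equation}
These series converge absolutely by Lemma \ref{lem:bounds}.

\begin{theorem}[Main Theorem -- Limit theorem for $\Phi_n$]\label{thm:general}
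For every source and every toll, the following holds.
\begin{itemize}
\item (Mean) $\E\Phi_n=\mu_n+O(\log^5n)$.
\item (Variance) We have $c\le V_1(\log n)\le C$ and
\begin{equation}\label{eq:var}
\Var(\Phi_n)=n\big[V_0(\log n)+V_1(\log n)\big]+O(n^{1-\delta}) \ .
\end{equation}
\item (Fluctuations) With $\mathcal N$ a standard Gaussian variable,
\begin{equation}\label{eq:clt}
\sup_{x\in\R}\left|\P\left(\frac{\Phi_n-\E\Phi_n}{\sqrt{\Var(\Phi_n)}}\le x\right)-\P(\mathcal N\le x)\right|=\tO(n^{-1/5}) \ .
\end{equation}
\end{itemize}
\end{theorem}

\paragraph{Key idea.}
As in \cite{CGP}, we begin with an equality in law that makes the sum adapted. The substitution $\xi_j\mapsto\xi_{n+1-j}$ preserves the law of the text, and reversal permutes $\Ac^+$. We may therefore index occurrences by their last letter. In Sections \ref{sec:dec} and \ref{sec:general} we set
$$
\Fc_i:=\sigma(\xi_j\ ;\ j\le i) \ ,\qquad I_i^w:=\one_{\{\xi_{i-|w|+1}\cdots\xi_i=w\}} \ ,\qquad N_w(i):=\sum_{1\le j\le i}I_j^w \ ,
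$$
and take $N_w=N_w(n)$. We then decompose twice, first one suffix at a time and then one letter at a time.

\begin{proof}[Sketch of proof]
The Doob decomposition for a trie is an algebraic identity, so it remains true for the suffix tree. It writes $\Phi_n-\mu_n$ as a sum of the terms $I_i^w-p_w$ with predictable coefficients. These terms are no longer martingale differences, but their memory is only of order $\log n$. We delay the coefficients by that amount and decompose each $I_i^w-p_w$ along the letters of $w$. This produces a martingale. The delay matters only when a rare word occurs twice in quick succession, which happens $\tO(1)$ times in the whole text.

The bracket is an average over many words, so it concentrates. In its expectation, the means of the coefficients give $V_0$ and their covariances give $V_1$. A Poisson approximation with error $n^{-\delta}$ suffices to compute these covariances. By contrast, a direct expansion of $\Var(\Phi_n)$ would require precision $o(1/n)$ for a typical pair of words.
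\end{proof}

\subsection{The size}

Where $\chi(\omega)\ne1$, put $s(\omega):=(1-|\chi(\omega)|^2)/|1-\chi(\omega)|^2$. Define $\sigma^2_{\mathrm{size}}\in(0,\infty]$ by
\begin{equation}\label{eq:sigma}
\sigma^2_{\mathrm{size}}:=\frac{\varsigma^2}{h^4}
+\frac1{2h}\int_\R\frac{\omega\,s(\omega)^2}{\sinh(\pi\omega)}\,d\omega
+\frac1h\sum_\Hc\frac{(AB)^3}{(A+B)^2(A+B-AB)} \ .
\end{equation}
Let $\|x\|$ be the distance from $x$ to $\Z$. We call the source \emph{Diophantine} if some ratio $\vartheta=\zeta_b/\zeta_a$ satisfies $\|m\vartheta\|\ge cm^{-C}$ for all integers $m\ge1$. In other words, $\vartheta$ is irrational and is not a Liouville number. This holds for Lebesgue-almost every $(p_a)$. By Baker's theorem, it also holds for every non-arithmetic source whose probabilities are rational or algebraic.

\begin{theorem}\label{thm:size}
For every source, $S_n$ satisfies \eqref{eq:clt} and $\Var(S_n)\ge cn$. Moreover:
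\begin{enumerate}
\item[(i)] If the source is arithmetic with span $d$, then $\Var(S_n)/n=\Pi(\log n)+o(1)$, where $\Pi$ is continuous, positive and $d$-periodic. For a uniform source, the mean value of $\Pi$ is $\sigma^2_{\mathrm{size}}$.
\item[(ii)] If the source is Diophantine, then $\Var(S_n)/n\to\sigma^2_{\mathrm{size}}<\infty$.
\item[(iii)] If the source is non-arithmetic and $\sigma^2_{\mathrm{size}}=\infty$, then $\Var(S_n)/n\to\infty$. Such sources form a dense $G_\delta$ subset of the open simplex of probability vectors.
\end{enumerate}
\end{theorem}

\subsection{Path length and subword complexity}

\begin{theorem}\label{thm:complexity}
For every source, $P_n$ and $C_n$ satisfy \eqref{eq:clt}. If the source is not uniform, then
$$ \Var(P_n)\sim\Var(C_n)\sim\frac{\varsigma^2}{h^4}\,n\log^2n \ . $$
If it is uniform, each variance equals $n\,\Pi(\log n)+o(n)$, where $\Pi(\ell)=\sum_{m\in\Z}\rho(\ell-m\log|\Ac|)$ is continuous, positive and periodic. Here $\rho$ is given by \eqref{eq:V1}, with $f(x)=x-xe^{-x}$ for $P_n$ and $f(x)=x-1+e^{-x}$ for $C_n$.
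\end{theorem}

\subsection{Further remarks}

\paragraph{Comparison with tries.}
For a fair coin, only the last term of \eqref{eq:sigma} survives, and it equals
$$
\frac1{\log2}\left(\frac14+2\sum_{k\ge1}\frac{k+1}{(2^k+1)^2}+2\sum_{i,j\ge1}\frac{2^{i+j}}{(2^i+2^j)^2(2^i+2^j-1)}\right)\approx2.77 \ .
$$
In a trie, two words interact only if one is a prefix of the other, which corresponds to $u=u'=\emptyset$. Keeping these quadruples alone gives $\big(\frac14+2\sum_{k\ge1}(2^k+1)^{-2}\big)/\log2\approx0.846$. This is the known constant for the size of a symmetric trie \cite{FHZ}.

\paragraph{On the superlinear variance.}
The function $s$ has a tall, narrow peak wherever $\chi$ passes very close to $1$. Such a peak contributes little to the integral of $s$ but much to the integral of $s^2$. The square appears because a block of the text has two free ends, and each end contributes one factor $s$ (see Eq.~\eqref{eq:V0split}).

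\paragraph{Open directions.}
Some sources are neither arithmetic nor Diophantine and have $\sigma^2_{\mathrm{size}}<\infty$. For them we prove \eqref{eq:var} and \eqref{eq:clt}, but not the convergence of $\Var(S_n)/n$. We do not treat Markov sources, nor the tree in which unary paths are contracted. We do not expect the exponent $1/5$ in \eqref{eq:clt} to be optimal.

\section{Approximate and exact decompositions of \texorpdfstring{$\Phi_n$}{Phi}}\label{sec:dec}

Fix
$$ K:=\left\lceil\frac{6\log n}{\log(1/p_+)}\right\rceil \ ,\qquad \lambda:=\log^3n \ . $$
A word is \emph{long} if $|w|>K$. A word with $1\le|w|\le K$ is \emph{light} if $np_w\le\lambda$, and \emph{heavy} otherwise. In this section and the next, an unqualified sum over $w$ or $w'$ runs over the light and heavy words. In particular $\sum_wp_w=\sum_wI_i^w=K$.

Write $\nabla\varphi(x):=\varphi(x+1)-\varphi(x)$, which is bounded, and $\Delta_j:=\E[\,\cdot\mid\Fc_j]-\E[\,\cdot\mid\Fc_{j-1}]$. For $1\le i\le n$, set
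$$
G_{i,w}(x):=\E\,\nabla\varphi\big(x+\Bin(n-i,p_w)\big) \ ,\qquad
\gamma_{i,w}:=\begin{cases}G_{i,w}\big(N_w(i-2K)\big)&\text{if $w$ is light,}\\ \kappa&\text{if $w$ is heavy.}\end{cases}
$$
The coefficients $\gamma_{i,w}$ are bounded and $\Fc_{i-2K}$-measurable.

\begin{proposition}[Approximate decomposition]\label{prop:approx}
We have $\Phi_n=\mu_n+M_n+R_n$, where $\|R_n\|_{L^2}=O(\log^5n)$ and
\begin{equation}\label{eq:M}
M_n:=\sum_{i=1}^n\sum_w\gamma_{i,w}(I_i^w-p_w)=\sum_{j=2-K}^nD_j \ ,\qquad
D_j:=\sum_{\substack{1\le i\le n\\ j\le i<j+K}}\ \sum_w\gamma_{i,w}\,\Delta_jI_i^w \ .
\end{equation}
The $D_j$ are martingale differences for $(\Fc_j)$, and $|D_j|\le CK^2$.
\end{proposition}

We deduce this from an exact identity and from a lemma on overlaps.

\begin{proposition}[Exact double decomposition]\label{prop:exact}
For $1\le|w|\le K$,
\begin{align}
\varphi(N_w)-\E\varphi(\Bin(n,p_w))&=\sum_{i=1}^nG_{i,w}\big(N_w(i-1)\big)\,(I_i^w-p_w) \ ,\label{eq:first}\\
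I_i^w-p_w&=\sum_{j=i-K+1}^i\Delta_jI_i^w \ .\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
{\bf The first decomposition.}
Let $F_i(x):=\E\varphi(x+\Bin(n-i,p_w))$. Then $F_{i-1}=F_i+p_wG_{i,w}$. Since $I_i^w\in\{0,1\}$, we also have
$$ F_i(N_w(i))=F_i(N_w(i-1))+I_i^w\,G_{i,w}(N_w(i-1)) \ . $$
Hence the $i$-th term of \eqref{eq:first} equals $F_i(N_w(i))-F_{i-1}(N_w(i-1))$, and the sum telescopes.

{\bf The second decomposition.}
The variable $I_i^w$ is $\Fc_i$-measurable and independent of $\Fc_{i-K}$. This gives \eqref{eq:second}.
\end{proof}

Put $\pi_t(w,w'):=\E[I_0^wI_t^{w'}]$. Note that $\sum_{w'}\pi_t(w,w')=Kp_w$ and $\sum_{w,w'}\pi_t(w,w')=K^2$.

\begin{lemma}\label{lem:overlap}
\leavevmode
\begin{enumerate}
\item[(a)] Two given distinct blocks of length $k$ carry the same word with probability at most $p_+^k$.
\item[(b)] For $t\ne0$, we have $\sum_{w\text{ light}}\pi_t(w,w)\le K\lambda/n$.
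\item[(c)] Uniformly in $t\ne t'$, we have $\sum_{w,w'\text{ light}}\pi_t(w,w')\,\pi_{t'}(w,w')=O(n^{-1-\delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reveal the text from left to right. Each of the $k$ letters of the later block must repeat a letter already revealed.

(b) We may assume $t>0$. Fix $|w|=k$. If $t\ge k$, then $\pi_t(w,w)=p_w^2\le p_w\lambda/n$. If $t<k$, then $\pi_t(w,w)=0$ unless $w$ has period $t$. In that case $w$ is determined by the word $u$ formed by its last $t$ letters, and $\pi_t(w,w)=p_wp_u\le p_u\lambda/n$. Either way, the words of length $k$ contribute at most $\lambda/n$.

(c) Light words have length at least $k_0:=\log(n/\lambda)/\log(1/p_-)\ge c\log n$. Consider first the pairs for which one of the two alignments leaves at least a quarter of $w'$ outside $w$. The probability of that alignment is at most $p_+^{k_0/4}\lambda/n$. Summing the other factor, these pairs contribute at most $2K^2p_+^{k_0/4}\lambda/n$.

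For the remaining pairs, some block of $w'$ of length greater than $|w'|/2$ lies inside $w$ in both alignments. If both probabilities are positive, then $w$ contains a word of length $\lceil k_0/2\rceil$ at two different places. By (a), the sum of $p_w$ over such $w$ is at most $K^3p_+^{k_0/2}$. Since $\pi_{t'}\le\lambda/n$, these pairs contribute at most $K^4p_+^{k_0/2}\lambda/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
The two expressions for $M_n$ agree by \eqref{eq:second}. The coefficients in $D_j$ are $\Fc_{j-K}$-measurable, so $D_j$ is a martingale difference. Its bound follows from $\sum_w|\Delta_jI_i^w|\le2K$. We now estimate the contribution of each kind of word to $R_n$.

{\bf Long words.}
We have $|\varphi(x)|\le Cx(x-1)$. By Lemma \ref{lem:overlap}(a),
\begin{equation}\label{eq:long}
\Big\|\sum_{|w|>K}|\varphi(N_w)|\Big\|_{L^2}\le Cn^2\sum_{k>K}p_+^{k/2}=O(1/n) \ .
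\end{equation}
The long words contribute at most $Cn^2\sum_{k>K}p_+^k=O(1/n)$ to $\mu_n$.

{\bf Heavy words.}
For such a word,
$$ \big|\varphi(N_w)-\E\varphi(\Bin(n,p_w))-\kappa(N_w-np_w)\big|\le C\one_{\{N_w<x_0\}}+C\,\P(\Bin(n,p_w)<x_0) \ . $$
Both $N_w$ and $\Bin(n,p_w)$ stochastically dominate $\Bin(\lfloor n/K\rfloor,p_w)$, whose mean is at least $c\log^2n$. So the right-hand side has $L^2$ norm at most $e^{-c\log^2n}$. There are at most $Kn$ heavy words, and their total contribution is $o(1)$.

{\bf Light words.}
We have $|G_{i,w}(N_w(i-1))-\gamma_{i,w}|\le C\sum_{0<t<2K}I_{i-t}^w$. By \eqref{eq:first}, the contribution of the light words is bounded by
$$
C\sum_{i=1}^nb_i+C\sum_{i=1}^n\ \sum_{0<t<2K}\ \sum_{w\text{ light}}p_wI_{i-t}^w \ ,\qquad
b_i:=\sum_{0<t<2K}\ \sum_{w\text{ light}}I_{i-t}^wI_i^w \ .
$$
The triple sum is at most $2K^2\lambda$. Next, $0\le b_i\le2K^2$, and $\E b_i\le2K^2\lambda/n$ by Lemma \ref{lem:overlap}(b). The variables $b_i$ and $b_{i'}$ are independent when $|i-i'|\ge3K$. Hence $\sum_ib_i$ has mean $O(K^2\lambda)$ and variance $O(K^5\lambda)$. Its $L^2$ norm is thus $O(\log^5n)$.
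\end{proof}

\section{Proof of Gaussian fluctuations (Main Theorem \ref{thm:general})}\label{sec:general}

\subsection{Preliminary lemmas}

We first bound the functions that enter the variance. Let $\overline\Psi$ be the series $\Psi$ with each term replaced by its absolute value.

\begin{lemma}\label{lem:bounds}
For $0\le z\le\min(x,y)$,
\begin{equation}\label{eq:Psi}
\overline\Psi(x,y,z)\le Cz^2e^{-(x+y)/4} \ ,\qquad |\partial_z\Psi|+|\partial_z^2\Psi|\le Ce^{-(x+y)/4} \ .
\end{equation}
The functions $\rho$ and $\beta_a$ are continuous, with $|\rho(\ell)|\le Ce^{-|\ell|/2}$ and $|\beta_a(\ell)|\le C\min(1,e^\ell)$. The bound on $\rho$ remains true with $\overline\Psi$ in place of $\Psi$.
\end{lemma}

\begin{proof}
We have $f^{(r)}(x)=\E\nabla^r\varphi(\Poi(x))$. So $f'-\kappa$ is $e^{-x}$ times a polynomial, and $f'(0)=0$. It follows that $|f'(x)|\le Cx$, and that $|f^{(r)}(x)|\le Cr^C(1+x)^Ce^{-x}$ for $r\ge2$. Summing over $r$ produces a factor $e^z\le e^{(x+y)/2}$ and polynomial factors, which proves \eqref{eq:Psi}.

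Since $e^{-x/4}\le Cx^{-3/4}$, we deduce that for $A,B\in(0,1]$,
\begin{equation}\label{eq:AB}
\overline\Psi(xA,xB,xAB)\le C(xAB)^2e^{-x(A+B)/4}\le C\min(x^2,x^{1/2})\,(AB)^{5/4} \ .
\end{equation}
The series $\sum_{u\in\Ac^*}p_u^{5/4}$ converges, which gives the claims on $\rho$.

Finally, $\beta_a=\Uc\alpha_a$, where
\begin{equation}\label{eq:alphaa}
\alpha_a(\ell):=\alpha(\ell-\zeta_a)-\sum_bp_b\,\alpha(\ell-\zeta_b)
\end{equation}
is continuous and $O(e^{-|\ell|})$. The steps of $(\tau_k)$ are bounded away from zero, and the claims on $\beta_a$ follow.
\end{proof}

The next two lemmas describe the bracket $\langle M\rangle_n:=\sum_j\E[D_j^2\mid\Fc_{j-1}]$. The last one rules out degeneracy. They are proved in Subsections \ref{sub:mean}, \ref{sub:conc} and \ref{sub:lower}.

\begin{lemma}\label{lem:mean}
$\E\langle M\rangle_n=\E M_n^2=n\big[V_0(\log n)+V_1(\log n)\big]+O(n^{1-\delta})$.
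\end{lemma}

\begin{lemma}\label{lem:conc}
$\Var\big(\langle M\rangle_n\big)=\tO(n)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
$V_1(\log n)\ge c$.
\end{lemma}

\subsection{Proof of the theorem}

The claim on the mean follows from Proposition \ref{prop:approx}, since $\E M_n=0$.

By Lemma \ref{lem:bounds}, $V_1$ is bounded and $0\le V_0(\log n)\le C\log^2n$. Lemmas \ref{lem:mean} and \ref{lem:lower} then give $cn\le\E M_n^2\le Cn\log^2n$. The standard deviations of $\Phi_n$ and $M_n$ differ by $O(\log^5n)$, and \eqref{eq:var} follows.

We have $\sum_j\E D_j^4=\tO(n)$. By Lemma \ref{lem:conc} and the Heyde--Brown inequality, the law of $M_n/\|M_n\|_{L^2}$ is within Kolmogorov distance $\tO(n^{-1/5})$ of that of $\mathcal N$. Also $\P(|R_n-\E R_n|>n^{1/4})=\tO(n^{-1/2})$. Adding $R_n-\E R_n$ and adjusting the normalization therefore changes the distance by $O(n^{-1/4})$. This proves \eqref{eq:clt}. \qed

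\subsection{Proof of Lemma \ref{lem:mean}}\label{sub:mean}

{\bf Step 1: Reduction to pairs of words.}
Write $M_n=\sum_iY_i$ with $Y_i:=\sum_w\gamma_{i,w}(I_i^w-p_w)$. Since $\E[Y_i\mid\Fc_{i-K}]=0$, we have $\E[Y_iY_{i+t}]=0$ for $|t|\ge K$. For $|t|<K$, the delay $2K$ makes the coefficients of $Y_i$ and $Y_{i+t}$ jointly independent of their indicators. Hence
\begin{equation}\label{eq:YY}
\E[Y_iY_{i+t}]=\sum_{w,w'}\E[\gamma_{i,w}\gamma_{i+t,w'}]\,\big(\pi_t(w,w')-p_wp_{w'}\big) \ .
\end{equation}
The last factor vanishes unless the block of length $|w|$ ending at $0$ meets the block of length $|w'|$ ending at $t$. We write $\sum^{(t)}$ for a sum restricted to such pairs.

\medskip

{\bf Step 2: Poisson approximation.}
Fix $i$ and $t$ with $|t|<K$ and $1\le i,i+t\le n$. Put
$$ e(w,w'):=\E[\gamma_{i,w}\gamma_{i+t,w'}]-f'(np_w)f'(np_{w'}) \ . $$
Abbreviating $\pi_t=\pi_t(w,w')$, we claim that, uniformly in $i$ and $t$,
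\begin{align}
\sum_{w,w'}\pi_t\,\big|e(w,w')-\partial_z\Psi(np_w,np_{w'},i\pi_t)\big|&=O(n^{-\delta}) \ ,\label{eq:claimA}\\
\sum_{w,w'}p_wp_{w'}\,|e(w,w')|&=O(n^{-\delta}) \ .\label{eq:claimB}
\end{align}

We use the following identity. If $Z_1,Z_2,Z_3$ are independent Poisson variables with means $x-z$, $y-z$ and $z$, then
\begin{equation}\label{eq:charlier}
\E\big[\nabla\varphi(Z_1+Z_3)\,\nabla\varphi(Z_2+Z_3)\big]=f'(x)f'(y)+\partial_z\Psi(x,y,z) \ .
\end{equation}
To see this, write
$$ \E\big[\theta^{Z_1+Z_3}\eta^{Z_2+Z_3}\big]=\sum_{r\ge0}\frac{z^r}{r!}\,\partial_x^re^{x(\theta-1)}\,\partial_y^re^{y(\eta-1)} $$
and extract coefficients, recalling that $\nabla\varphi-\kappa$ has finite support.

\smallskip

{\it Step 2.1: Two light words.}
Let $N:=\sum_{j=1}^iI_j^w$ and $N':=\sum_{j=1}^iI_{j+t}^{w'}$. These equal $N_w(i-2K)$ and $N_{w'}(i+t-2K)$ outside an event of probability $O(K\lambda/n)$. The binomials in $G_{i,w}$ and $G_{i+t,w'}$ are within total variation $\tO(1/n)$ of Poisson variables $Z$ and $Z'$ with means $(n-i)p_w$ and $(n-i)p_{w'}$. Taking $Z$, $Z'$ and the text independent, we get
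\begin{equation}\label{eq:gg}
\E[\gamma_{i,w}\gamma_{i+t,w'}]=\E\big[\nabla\varphi(N+Z)\,\nabla\varphi(N'+Z')\big]+\tO(1/n) \ .
\end{equation}

For \eqref{eq:claimA}, apply the Chen--Stein bound to the indicators
$$ I_j^w(1-I_{j+t}^{w'}) \ ,\qquad (1-I_j^w)I_{j+t}^{w'} \ ,\qquad I_j^wI_{j+t}^{w'} \ ,\qquad 1\le j\le i \ , $$
declaring two of them neighbors when their indices $j$ differ by less than $2K$. The three indicators with the same $j$ are mutually exclusive. So $(N+Z,N'+Z')$ is close to the pair in \eqref{eq:charlier} with $(x,y,z)=(np_w,np_{w'},i\pi_t)$. The total variation distance is at most
$$ \tO(1/n)+Cn\sum_{0<|t'|<2K}\big[\pi_{t'}(w,w)+\pi_{t'}(w',w')+\pi_{t+t'}(w,w')\big] \ . $$
Multiply by $\pi_t(w,w')$ and sum over light words. Since $\sum_{w'}\pi_t(w,w')\le K\lambda/n$, the first term in brackets contributes $\tO(1/n)$ by Lemma \ref{lem:overlap}(b). So does the second, by symmetry. The third contributes $O(n^{-\delta})$ by Lemma \ref{lem:overlap}(c).

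For \eqref{eq:claimB}, apply the same bound to the $2i$ indicators $I_j^w$ and $I_{j+t}^{w'}$ themselves. The approximating pair now has $z=0$, where $\partial_z\Psi$ vanishes. The distance is bounded as above, with the additional term $Cn\pi_t(w,w')$. Multiply by $p_wp_{w'}$ and sum. The terms $\pi_{t'}(w,w)$ and $\pi_{t'}(w',w')$ are handled as before. Each of the $O(K)$ other terms contributes at most $Cn(\lambda/n)^2K^2$.

\smallskip

{\it Step 2.2: At least one heavy word.}
Suppose that $w'$ is heavy. Then $\gamma_{i+t,w'}=\kappa$, while $f'(np_{w'})-\kappa$ and $\partial_z\Psi(np_w,np_{w'},\cdot)$ are $O(e^{-\lambda/4})$. This settles the case where $w$ is also heavy. If $w$ is light, the Chen--Stein bound for the $I_j^w$ alone gives
$$ |\E\gamma_{i,w}-f'(np_w)|\le\tO(1/n)+Cn\sum_{0<|t'|<K}\pi_{t'}(w,w) \ . $$
Under either weighting, $w$ has total weight at most $Kp_w$, so Lemma \ref{lem:overlap}(b) gives a contribution $\tO(1/n)$. The case where only $w$ is heavy is symmetric. This proves \eqref{eq:claimA} and \eqref{eq:claimB}.

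\medskip

{\bf Step 3: Summation over $i$.}
Let $Q_i:=\sum_wf'(np_w)I_i^w$. By \eqref{eq:YY} and Step 2,
$$ \E[Y_iY_{i+t}]=\Cov(Q_0,Q_t)+\sum\nolimits^{(t)}\pi_t\,\partial_z\Psi(np_w,np_{w'},i\pi_t)+O(n^{-\delta}) \ . $$
If $n\pi\le\min(x,y)$, then \eqref{eq:Psi} gives
$$ \Big|\sum_{i=1}^n\pi\,\partial_z\Psi(x,y,i\pi)-\Psi(x,y,n\pi)\Big|\le Cn\pi^2e^{-x/4}\le C\pi \ . $$
Dropping the constraint $1\le i+t\le n$ costs $\tO(1)$ in total. Therefore
\begin{equation}\label{eq:twoparts}
\E M_n^2=n\sum_{t\in\Z}\Cov(Q_0,Q_t)+\sum_{t\in\Z}\sum\nolimits^{(t)}\Psi(np_w,np_{w'},n\pi_t)+O(n^{1-\delta}) \ .
\end{equation}

\medskip

{\bf Step 4: Identification of $V_0$.}
By \eqref{eq:second}, orthogonality and stationarity,
$$ \sum_t\Cov(Q_0,Q_t)=\E\Big[\Big(\sum_{i\ge0}\Delta_0Q_i\Big)^2\Big] \ . $$
The inner sum equals $\sum\Delta_0f'(np_{\xi_{-k}\cdots\xi_i})$, taken over $k,i\ge0$ with $k+i<K$. Since $|f'(x)|\le Cx$, removing the last restriction changes it by at most $Cn\sum_{m>K}mp_+^m=O(n^{-4})$.

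Realize the walk as $\tau_k=\zeta_{\xi_{-1}}+\dots+\zeta_{\xi_{-k}}$. For fixed $k$,
$$ \sum_{i\ge0}\E\big[f'(np_{\xi_{-k}\cdots\xi_i})\mid\Fc_0\big]=\Uc\alpha(\log n-\tau_k-\zeta_{\xi_0}) \ . $$
The unrestricted sum is therefore $\sum_k\beta_{\xi_0}(\log n-\tau_k)$, whose second moment is $V_0(\log n)$. So the first term of \eqref{eq:twoparts} is $nV_0(\log n)+o(1)$.

\medskip

{\bf Step 5: Identification of $V_1$.}
A \emph{placement} is a triple $(W,J,J')$, where $W\in\Ac^+$ and $J,J'$ are nonempty intervals of $\{1,\dots,|W|\}$ whose union contains $1$ and $|W|$. Its \emph{weight} is $\Psi(np_{W_J},np_{W_{J'}},np_W)$, where $W_J$ is the restriction of $W$ to $J$.

The second term of \eqref{eq:twoparts} is the total weight of the placements with $J\cap J'\ne\emptyset$ and $|J|,|J'|\le K$. By \eqref{eq:Psi}, removing the restriction on lengths costs at most $Cn^2\sum_{m>K}m^4p_+^m=o(1)$. A placement with $J\cap J'\ne\emptyset$ is specified by the common word $w_0\in\Ac^+$ and a quadruple in $\Hc$. Its weight is then $\Psi(np_{w_0}A,np_{w_0}B,np_{w_0}AB)$. By \eqref{eq:U} and \eqref{eq:V1}, the total weight of these placements is
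\begin{equation}\label{eq:placements}
nV_1(\log n)-n\rho(\log n)=nV_1(\log n)+O(\sqrt n) \ .
\end{equation}
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:conc}}\label{sub:conc}

Following \cite{CGP}, we first replace the terms of the bracket by their conditional expectations given an earlier $\sigma$-field. Let $E_j:=\E[D_j^2\mid\Fc_{j-K}]$. The differences $\E[D_j^2\mid\Fc_{j-1}]-E_j$ are bounded by $CK^4$, and two of them are uncorrelated when their indices differ by at least $K$. Their sum has variance $\tO(n)$. It is thus enough to show that $\Var(E_j)=\tO(1/n)$, uniformly in $j$.

The coefficients in $D_j$ are $\Fc_{j-K}$-measurable, and the variables $\Delta_jI_i^w$ that they multiply are jointly independent of $\Fc_{j-K}$. Hence
$$ E_j=\sum_{i,i'}\sum_{w,w'}\gamma_{i,w}\,\gamma_{i',w'}\,\E\big[\Delta_jI_i^w\,\Delta_jI_{i'}^{w'}\big] \ , $$
where $i$ and $i'$ take at most $K$ values each. This is a function of at most $n+K$ letters. Changing one letter affects the occurrences of at most $2K^2$ words, and only light words have random coefficients. For a light word $w$,
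$$ \sum_{i,i',w'}\E\big|\Delta_jI_i^w\,\Delta_jI_{i'}^{w'}\big|\le K^2\cdot2K\cdot2p_w\le4K^3\lambda/n \ . $$
So one letter changes $E_j$ by $\tO(1/n)$. The Efron--Stein inequality gives $\Var(E_j)=\tO(1/n)$. \qed

\subsection{Proof of Lemma \ref{lem:lower}}\label{sub:lower}

{\bf Step 1: A sum of squares.}
In a placement with $J\cap J'=\emptyset$, the word $W$ consists of the two marked words separated by a word $v\in\Ac^*$. By \eqref{eq:Psi} and the second inequality in \eqref{eq:AB}, these placements have total absolute weight at most
$$ C\sqrt n\sum_{w,w'\in\Ac^+}\ \sum_{v\in\Ac^*}(p_wp_{w'})^{5/4}p_v^2=O(\sqrt n) \ . $$
In view of \eqref{eq:placements}, the total weight of all placements is $nV_1(\log n)+O(\sqrt n)$.

For $r\ge2$, let $q_r:=\sum_ap_a^r<1$, so that $p_W^r=(1-q_r)^2\sum_{u,v\in\Ac^*}p_{uWv}^r$. Every word with two marked nonempty intervals arises in exactly one way by adding a prefix $u$ and a suffix $v$ to a placement. Expanding $\Psi$, which the bounds on $\overline\Psi$ allow, we obtain
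$$
nV_1(\log n)=\sum_{r\ge2}\frac{n^r(1-q_r)^2}{r!}\sum_{W\in\Ac^+}p_W^r\,H_r(W)^2+O(\sqrt n) \ ,\qquad
H_r(W):=\sum_Jf^{(r)}(np_{W_J}) \ .
$$
Here $J$ runs over the nonempty intervals of $\{1,\dots,|W|\}$.

\medskip

{\bf Step 2: The term $r=2$.}
For letters $a,b$ and $W\in\Ac^*$, with $H_2(\emptyset)=0$, inclusion--exclusion gives
$$ f''(np_{aWb})=H_2(aWb)-H_2(aW)-H_2(Wb)+H_2(W) \ . $$
By the Cauchy--Schwarz inequality,
$$ \sum_{|W|\ge2}(np_W)^2f''(np_W)^2\le4(1+q_2)^2\,n^2\sum_{W\in\Ac^+}p_W^2H_2(W)^2 \ . $$
Since $\varphi(0)=\varphi(1)=0$ and $\varphi\ne0$, the polynomial $e^xf''(x)$ is not zero. So for some $\varepsilon>0$ we have $|f''|\ge c$ on $[\varepsilon p_-,\varepsilon]$. Every infinite word has a prefix $W$ with $np_W$ in this interval, and then $|W|\ge2$. The probabilities of such words thus sum to at least $1$. The left-hand side is therefore at least $cn$, which proves the lemma. \qed

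\section{Proof of the variance asymptotics for the size (Theorem \ref{thm:size})}\label{sec:size}

The first assertion of the theorem is a special case of Theorem \ref{thm:general}. By \eqref{eq:var}, it remains to study $V_0(\ell)$ and $V_1(\ell)$ as $\ell\to\infty$.

\subsection{Setup}

For $\varphi(x)=\one_{\{x\ge2\}}$, we have $f^{(r)}(x)=(-1)^r(r-1-x)e^{-x}$ for $r\ge1$. In particular $\alpha(\ell)=\exp(\ell-e^\ell)$ is a Schwartz function. With the convention $\widehat g(\omega)=\int g(\ell)e^{i\omega\ell}d\ell$,
$$ \widehat\alpha(\omega)=\Gamma(1+i\omega) \ ,\qquad |\widehat\alpha(\omega)|^2=\frac{\pi\omega}{\sinh(\pi\omega)} \ . $$

{\bf The integral of $\rho$.}
For $r\ge2$, expanding the product gives three Gamma integrals, two of which cancel:
$$ \int_0^\infty x^{r-2}(r-1-Ax)(r-1-Bx)\,e^{-(A+B)x}dx=\frac{AB\,r!}{(A+B)^{r+1}} \ . $$
Lemma \ref{lem:bounds} allows termwise integration, so
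\begin{equation}\label{eq:intrho}
\int_\R\rho=\sum_\Hc\sum_{r\ge2}\Big(\frac{AB}{A+B}\Big)^{r+1}=\sum_\Hc\frac{(AB)^3}{(A+B)^2(A+B-AB)} \ .
\end{equation}

{\bf Splitting $V_0$.}
For fixed $\ell$, the variable $T:=\sum_k\beta_a(\ell-\tau_k)$ is bounded, and
$$ \E[T\mid\tau_0,\dots,\tau_k]=\sum_{j<k}\beta_a(\ell-\tau_j)+\Uc\beta_a(\ell-\tau_k) \ . $$
When the next step of the walk is $\zeta_b$, this martingale moves by $\Dc_b\beta_a(\ell-\tau_k)$. Adding up the variances of the increments yields
\begin{equation}\label{eq:V0split}
V_0=\sum_ap_a(\Uc\beta_a)^2+\Uc q \ ,\qquad q:=\sum_{a,b}p_ap_b\,(\Dc_b\Dc_a\alpha)^2 \ .
\end{equation}
The function $q$ is continuous and nonnegative.

\medskip

{\bf Fourier multipliers.}
Suppose that the source is non-arithmetic. The only real zero of $1-\chi$ is then the simple zero at $0$. Hence
$$ m_a(\omega):=\frac{e^{i\omega\zeta_a}-\chi(\omega)}{1-\chi(\omega)} $$
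is smooth on $\R$, with $m_a(0)=(h-\zeta_a)/h$ and $\sum_ap_a|m_a|^2=s$.

For $0<\theta<1$, define $\Dc_a^\theta$ like $\Dc_a$, after inserting $\theta^k$ in the $k$-th term of $\Uc$. On integrable functions, $\Dc_a^\theta$ multiplies the Fourier transform by $m_a^\theta:=(e^{i\omega\zeta_a}-\chi)/(1-\theta\chi)$. Since $|1-\chi|\le2|1-\theta\chi|$,
\begin{equation}\label{eq:damp}
|m_a^\theta|\le2|m_a| \ ,\qquad m_a^\theta\to m_a\ \text{ on }\R\setminus\{0\}\text{ as }\theta\to1 \ .
\end{equation}

\subsection{Arithmetic sources}

Here $\Uc g(\ell)=\sum_{m\ge0}u_mg(\ell-md)$, where $\sum_mu_mz^m=1/(1-\sum_ap_az^{\zeta_a/d})$. The only pole of this rational function in the closed unit disc is the simple pole at $1$. So $u_m\to d/h$ exponentially fast, and $\Dc_a$ is the convolution with a signed measure whose atoms decay exponentially. It follows that $\beta_a$ and $q$ decay exponentially at $\pm\infty$.

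Apply the key renewal theorem to $\beta_a$, $q$ and $\rho$. By \eqref{eq:V0split}, we get $V_0+V_1=\Pi+o(1)$ with $\Pi$ continuous and $d$-periodic. Every residue modulo $d$ is a limit point of $(\log n)$, so $\Pi\ge c$ by Lemma \ref{lem:lower}.

For a uniform source, $\beta_a=0$, so the mean value of $\Pi$ is $h^{-1}\int\rho$. In this case $\varsigma=0$ and $s=0$ almost everywhere, and \eqref{eq:intrho} completes the proof of (i).

\subsection{Diophantine sources}

Let $\vartheta=\zeta_b/\zeta_a$ be as in the definition. Let $|\omega|\ge1$ and $x=\omega\zeta_a/(2\pi)$, and let $m$ be an integer nearest to $x$. Then
$$ \operatorname{Re}(1-\chi(\omega))\ge c\big(\|x\|^2+\|x\vartheta\|^2\big) \ ,\qquad \|m\vartheta\|\le\|x\vartheta\|+\vartheta\|x\| \ . $$
If $m=0$ we have $\|x\|\ge c$, and otherwise the Diophantine condition applies. In both cases $|1-\chi(\omega)|\ge c|\omega|^{-C}$. So the multipliers and all their derivatives grow at most polynomially.

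By \eqref{eq:damp} and dominated convergence in the inversion formula, $\Dc_a$ maps the Schwartz space into itself and multiplies Fourier transforms by $m_a$. In particular $\beta_a$ and $q$ are Schwartz functions. The key renewal theorem and Plancherel's identity give
$$
\Uc\beta_a(\ell)\to\frac{m_a(0)\,\widehat\alpha(0)}{h}=\frac{h-\zeta_a}{h^2} \ ,\qquad
\Uc q(\ell)\to\frac1h\int q=\frac1{2\pi h}\int|\widehat\alpha|^2s^2 \ ,\qquad
V_1(\ell)\to\frac1h\int\rho \ .
$$
By \eqref{eq:V0split} and \eqref{eq:intrho}, these limits produce the three terms of \eqref{eq:sigma}, and all three are finite. This proves (ii).

\subsection{Sources with superlinear variance}

{\bf Step 1: Divergence.}
Let the source be non-arithmetic, with $\int|\widehat\alpha|^2s^2=\infty$. We claim that $\int q=\infty$.

Uniformly in $\theta$, we have $|\Dc_a^\theta\alpha(\ell)|\le C\min(1,e^\ell)$, and hence $|\Dc_b^\theta\Dc_a^\theta\alpha(\ell)|\le C(1+|\ell|)$. So $\Dc_b^\theta\Dc_a^\theta\alpha\to\Dc_b\Dc_a\alpha$ pointwise and as tempered distributions. By \eqref{eq:damp}, the Fourier transforms converge to $\widehat\alpha\,m_am_b$ in $L^1_{\mathrm{loc}}$. If $q$ were integrable, each $\Dc_b\Dc_a\alpha$ would lie in $L^2$, with Fourier transform $\widehat\alpha\,m_am_b$. Plancherel's identity would then give $\int|\widehat\alpha|^2s^2<\infty$, a contradiction.

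Now apply the key renewal theorem to compactly supported continuous functions $g$ with $0\le g\le q$. This gives $\liminf\Uc q\ge h^{-1}\int g$, so $V_0(\ell)\ge\Uc q(\ell)\to\infty$.

\medskip

{\bf Step 2: Genericity.}
For $p$ in the open simplex, let $\mathcal I(p):=\int|\widehat\alpha|^2s_p^2$. By Fatou's lemma, $\mathcal I$ is lower semicontinuous, so the sets $\{\mathcal I>k\}$ are open.

An arithmetic source is determined by the integers $\zeta_a/d$, so there are countably many of them. They are also dense: given $p$, choose rationals $r_a$ close to $\zeta_a$, and then $t$ close to $1$ such that $\sum_ae^{-tr_a}=1$. By Baire's theorem, it suffices to show that $\mathcal I(p)\to\infty$ when a non-arithmetic $p$ tends to an arithmetic $p^\circ$.

Let $d$ be the span of $p^\circ$ and put $\omega^\circ=2\pi/d$. Then $\chi_{p^\circ}(\omega^\circ)=1$, and $\operatorname{Im}\chi_{p^\circ}$ has a positive derivative at $\omega^\circ$. So as $p\to p^\circ$, there is $\omega_p\to\omega^\circ$ at which $\chi_p$ is real. The number $\varepsilon:=1-\chi_p(\omega_p)$ tends to $0$, and it is positive because $p$ is non-arithmetic.

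The function $(1-|\chi_p(\omega)|^2)^{1/2}$ is the standard deviation of $e^{i\omega\tau_1}$. Like $\chi_p$, it is therefore Lipschitz in $\omega$ with constant $\max_a\zeta_a$. For $|\omega-\omega_p|\le\varepsilon$, with constants depending on $p^\circ$, we obtain
$$ |1-\chi_p(\omega)|\le C\varepsilon \ ,\qquad (1-|\chi_p(\omega)|^2)^{1/2}\ge\sqrt\varepsilon-C\varepsilon \ . $$
Thus $s_p\ge c/\varepsilon$ on an interval of length $2\varepsilon$ near $\omega^\circ$. Since $\widehat\alpha(\omega^\circ)\ne0$, we get $\mathcal I(p)\ge c/\varepsilon\to\infty$. This proves (iii). \qed

\section{Proof for path length and subword complexity (Theorem \ref{thm:complexity})}\label{sec:complexity}

{\bf Step 1: Reduction to tolls.}
Here occurrences are again indexed by their first letter. Let $N_w'\le N_w$ count the occurrences of $w$ that lie entirely inside $\xi_1\cdots\xi_n$. Since $\sum_{w\in\Ac^+}N_w'=\binom{n+1}2$,
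$$ C_n=\binom{n+1}{2}-\sum_{w\in\Ac^+}(N_w'-1)^+ \ . $$
For each $k\le K$ we have $\sum_{|w|=k}(N_w-N_w')=k-1$, and longer words are controlled by \eqref{eq:long}. Hence $C_n=\binom{n+1}2-L_n+O(\log^2n)$ in $L^2$.

An error of this size affects neither \eqref{eq:var} nor \eqref{eq:clt}, by the argument already used for $R_n$. We may therefore apply Theorem \ref{thm:general} to $L_n$ and to $P_n-n$. Their tolls $(x-1)^+$ and $x\one_{\{x\ge2\}}$ both have $\kappa=1$, and their functions $f$ are those in the statement.

\medskip

{\bf Step 2: Uniform sources.}
Here $V_0=0$ and $\tau_k=k\log|\Ac|$. By Lemma \ref{lem:bounds}, $V_1=\Pi+o(1)$ and $\Pi$ is continuous. It is positive by Lemma \ref{lem:lower}, as in the proof of Theorem \ref{thm:size}(i).

\medskip

{\bf Step 3: Non-uniform sources.}
Recall that $\beta_a=\Uc\alpha_a$, with $\alpha_a$ as in \eqref{eq:alphaa}. The function $\alpha$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$, so $\int\alpha_a=h-\zeta_a$. If the source is arithmetic, telescoping gives likewise $d\sum_{m\in\Z}\alpha_a(\ell-md)=h-\zeta_a$ for every $\ell$. In both cases the key renewal theorem yields
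$$ \beta_a(\ell)\to\frac{h-\zeta_a}{h}\qquad\text{as }\ell\to\infty \ . $$
Almost surely, $\#\{k:\tau_k\le\ell\}\sim\ell/h$. Since $|\beta_a(\ell)|\le C\min(1,e^\ell)$ and the steps are bounded away from zero,
$$ \frac1\ell\sum_{k\ge0}\beta_a(\ell-\tau_k)\to\frac{h-\zeta_a}{h^2} $$
almost surely and boundedly. By \eqref{eq:V0}, $V_0(\ell)\sim\varsigma^2\ell^2/h^4$. As $V_1$ is bounded, \eqref{eq:var} completes the proof. \qed

\appendix

\section{On the classical results used in the proofs}\label{app}

{\bf Heyde--Brown inequality \cite{HB}.}
Let $M=\sum_jD_j$ be a finite sum of martingale differences in $L^4$, with bracket $\langle M\rangle$ and $v=\E M^2>0$. For an absolute constant $C$,
$$ \sup_x\big|\P(M\le x\sqrt v)-\P(\mathcal N\le x)\big|\le C\left(\frac{\sum_j\E D_j^4+\Var\langle M\rangle}{v^2}\right)^{1/5} \ . $$

\medskip\noindent
{\bf Chen--Stein bound \cite[Theorem 2]{AGG}.}
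Let $(I_x)$ be a finite family of indicators. Suppose that each $x$ has a neighborhood $B_x\ni x$ such that $I_x$ is independent of $(I_y)_{y\notin B_x}$. Then the total variation distance between $(I_x)$ and a family of independent Poisson variables with the same means is at most
$$ 4\sum_x\sum_{y\in B_x}\E I_x\,\E I_y+4\sum_x\sum_{y\in B_x\setminus\{x\}}\E[I_xI_y] \ . $$

\medskip\noindent
{\bf Key renewal theorem \cite[Chapter XI]{Fel}.}
Let $g$ be continuous with $g(\ell)=O((1+\ell^2)^{-1})$, and let $\ell\to\infty$. For a non-arithmetic source, $\Uc g(\ell)\to h^{-1}\int g$. For an arithmetic source with span $d$, $\Uc g(\ell)-(d/h)\sum_{m\in\Z}g(\ell-md)\to0$.

\medskip\noindent
{\bf Baker's theorem \cite[Theorem 3.1]{Bak}.}
Let $x,y$ be positive algebraic numbers. There is $C$ such that $|m\log x-m'\log y|\ge\max(2,|m|,|m'|)^{-C}$ for all integers $m,m'$ for which the left-hand side is not zero. We use this only to give examples of Diophantine sources.

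\end{document}
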